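\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\partial}
\newcommand{\g}{\gamma}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\hx}{\hat{\mathbf x}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\SW}{\mathsf W}
\newcommand{\SL}{\mathsf L}
\newcommand{\SC}{\mathsf C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Diagonal bounds for the density matrix]
{A short proof of the diagonal bounds for the Coulombic density matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hearnshaw--Sobolev bounds for the derivatives of the
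one-particle density matrix of an atom. Clusters and partitions of unity are replaced
by the flow of one vector field in $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}

An atom with $N$ electrons and a nucleus of charge $Z>0$ at the origin is governed by
the operator
\[
H=-\Delta+V,\qquad
V(\bx)=-\sum_{j=1}^N\frac{Z}{|x_j|}+\sum_{1\le i<j\le N}\frac1{|x_i-x_j|},
\]
where $\bx=(x_1,\dots,x_N)\in\R^{3N}$. Let $\psi\in\SW^{2,2}(\R^{3N})$ satisfy
$H\psi=E\psi$ with $E\in\R$. No symmetry or further decay of $\psi$ is assumed.
With $\hx=(x_2,\dots,x_N)$, the \textit{one-particle density matrix} and the
\textit{one-particle density} are
\begin{equation}\label{eq:gamma}
\g(x,y)=\int_{\R^{3N-3}}\psi(x,\hx)\overline{\psi(y,\hx)}\,d\hx,\qquad \rho(x)=\g(x,x).
\end{equation}
The density is real analytic away from the nucleus \cite{FHOS2004}, and $\g$ is real
analytic on
\[
\CD=\{(x,y)\in\R^3\times\R^3:\ x\ne0,\ y\ne0,\ x\ne y\},
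\]
see \cite{HS2022}. On the diagonal, the calculations of J.~Cioslowski \cite{Cio2020}
predict a singularity of the type $|x-y|^5$. Matching upper bounds, up to a logarithm,
were found by P.~Hearnshaw and A.~V.~Sobolev \cite[Theorem 1.1]{HS2023}, and our purpose
is to give a simpler proof of them. For $t>0$ and a fixed $R>0$ put
\[
h_b(t)=\begin{cases}1,& b<5,\\ \log(t^{-1}+2),& b=5,\\ 1+t^{5-b},& b>5,\end{cases}
\qquad
A(x,y)=\|\rho\|_{\SL^1(B(x,R))}^{1/2}\,\|\rho\|_{\SL^1(B(y,R))}^{1/2}.
\]

\begin{thm}[Hearnshaw--Sobolev]\label{thm:main}
Let $R>0$, $(x,y)\in\CD$ and $l,m\in\N_0^3$. If $|l|,|m|\ge1$ and $n=|l|+|m|$, then
\begin{equation}\label{eq:mixed}
|\p_x^l\p_y^m\g(x,y)|\lesssim\big(1+|x|^{2-n}+|y|^{2-n}+h_n(|x-y|)\big)A(x,y).
\end{equation}
If $n=|l|\ge1$, then
\begin{equation}\label{eq:pure}
|\p_x^l\g(x,y)|+|\p_y^l\g(x,y)|\lesssim\big(1+|x|^{1-n}+|y|^{1-n}+h_n(|x-y|)\big)A(x,y).
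\end{equation}
The constants depend only on $l$, $m$, $R$, $N$, $Z$ and $E$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item Hearnshaw \cite{H2023} later removed the logarithm at $n=5$ by a finer analysis.
We prove Theorem \ref{thm:main} as stated, and do not reprove that refinement.
\item The argument also yields the bounds of S.~Fournais and T.~\O.~S\o rensen
\cite{FS2021} for all derivatives of $\rho$, see Remark \ref{rem:rho}.
\end{enumerate}
\end{rem}

The proof in \cite{HS2023} develops the cluster method of \cite{FHOS2004,FS2021}.
The integral \eqref{eq:gamma} is split by a partition of unity that records which
electrons are close to $x$, to $y$ and to each other. On each piece, derivatives of $\g$
become derivatives of $\psi$ under translations of groups (clusters) of electrons.
These are estimated, for several clusters at once, in terms of distances that depend on
the clusters. The paper \cite{H2023} refines the same scheme, and part of the underlying
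regularity theory is reworked in \cite{FSob2026} with a view to spectral asymptotics.

We do not split the integral. To differentiate $\g$ in a direction
$(\xi,\eta)\in\R^3\times\R^3$, we move all electrons along one vector field $v$ in $\R^3$
which equals $\xi$ near $x$, equals $\eta$ near $y$, and vanishes at the nucleus. This
motion preserves all collisions, and its generator is $L_v=\sum_jv(x_j)\cdot\nabla_{x_j}$.
The theorem then follows from two observations.

First, if $v$ varies on a scale $\ell$, then each application of $L_v$ to $\psi$ or to
$\nabla\psi$ costs a factor $\ell^{-1}$, whatever the positions of the electrons
(Theorem \ref{thm:reg}).

Second, $L_v$ sees $v$ only near the points occupied by electrons. Our field has to vary
on the scale $|x-y|$, but it does so only in a small ball around $y$. For each fixed
$\hx$ we may widen this ball until it approaches one of $x_2,\dots,x_N$, without changing
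the integrand. Thus, away from the nucleus, $k$ derivatives cost only
$(|x-y|+|x_j-y|)^{-k}$, where $x_j$ is the electron nearest to $y$. The critical order
$5=2+3$ is now visible: one derivative of each factor $\psi$ is free, and the integration
in $x_j\in\R^3$ pays for three more.

Several of the tools are borrowed. Deforming all electrons by one diffeomorphism of $\R^3$
is W.~Hunziker's idea \cite{Hun1986}. It was used by T.~Jecko \cite{Jec2010} for the
analyticity of $\rho$, and in \cite{JN2021} for the analyticity of $\g$ on $\CD$; the
statements there do not quantify the behaviour near the diagonal. Commutation with vector
fields tangent to a singular set is a standard device, see \cite{ACN2012} for a
related approach to Coulombic eigenfunctions. The factor $e^F$ in Section \ref{sect:reg}
is used as in \cite{HOS2001}, and the rescaling follows \cite{FS2021}. From \cite{HS2023}
we take Lemma \ref{lem:int} and the idea of differentiating each factor $\psi$ once at
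the outset. The use of $\p_x+\p_y$ to reduce pure derivatives to mixed ones appears in
\cite{H2023}. What we add is the two observations above, which make Hunziker's
deformation give the correct powers of $|x-y|$. Everything is proved below, apart from
textbook interior elliptic regularity and Sobolev embeddings.

Section \ref{sect:fields} introduces the vector fields, and Section \ref{sect:reg}
estimates the derivatives of $\psi$ along them. Section \ref{sect:aux} contains one
integral bound. Theorem \ref{thm:main} is proved in Section \ref{sect:proof}.

\medskip
\textbf{Notation.}

\textit{Coordinates.} We put $x_0=0$ and let $\Sigma\subset\R^{3N}$ be the union of the
subspaces $\{x_i=x_j\}$, $0\le i<j\le N$. The potential $V$, and hence $\psi$, is smooth
outside $\Sigma$. The open ball with centre $x$ and radius $R$ is $B(x,R)$.

\textit{Cut-off.} We fix a real $\chi\in\SC_0^\infty(B(0,1/2))$ on $\R^3$ which equals $1$
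near the origin.

\textit{Bounds.} The symbol $\lesssim$ hides constants that may depend on $N$, $Z$, $E$, $R$
and the orders of the derivatives, but not on $\psi$, on the points, or on the scale $\ell$.
The local size of $\psi$ is measured by
\[
\omega(\bx)=\omega_R(\bx)=\|\psi\|_{\SL^2(B(\bx,R))}.
\]

\section{Vector fields and collisions}\label{sect:fields}

\begin{defn}
Let $0<\ell\le1$. A smooth field $v:\R^3\to\R^3$ \textit{has scale} $\ell$ if
\[
v(0)=0\qquad\text{and}\qquad|\p^mv|\le C_m\ell^{-|m|}\quad\text{for all } m\in\N_0^3.
\]
We associate with $v$ the operator $L_v=\sum_{j=1}^Nv(x_j)\cdot\nabla_{x_j}$ on $\R^{3N}$.
\end{defn}

A field of scale $\ell$ also has every smaller scale. In this section and the next,
constants may depend on the numbers $C_m$, but not otherwise on $v$.

Fix a field $v$ of scale $\ell$ and put $X=\ell L_v$, $D=\ell\nabla$. Let $\CA$ be the
algebra of functions $a\in\SC^\infty(\R^{3N}\setminus\Sigma)$ such that $|X^ka|\lesssim1$
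for all $k\ge0$. An \textit{$\CA$-operator of order} $n$ is an operator
$\sum_{|m|\le n}a_mD^m$ with all $a_m\in\CA$.

\begin{lem}\label{lem:alg}
\textup{(i)} Suppose that $\sigma\in\SC^\infty(\R^3\setminus\{0\})$ satisfies
\begin{equation}\label{eq:symbol}
|\p^m\sigma(z)|\lesssim|z|^{-|m|}\quad\text{for all } m\in\N_0^3.
\end{equation}
Then $\sigma(x_i-x_j)\in\CA$ for all distinct $i,j\in\{0,\dots,N\}$.

\textup{(ii)} If $Q$ is an $\CA$-operator of order $n$, then outside $\Sigma$
\begin{equation}\label{eq:comm}
X^kQ=QX^k+\sum_{j<k}Q_{kj}X^j,
\end{equation}
with some $\CA$-operators $Q_{kj}$ of order $n$.
\end{lem}

\begin{proof}
(i) For $k\ge1$ we have $X^kx_j=u_k(x_j)$, where $u_1=\ell v$ and
$u_{k+1}=(\ell v\cdot\nabla)u_k$. This is true for $j=0$ as well, since $u_k(0)=0$.
By induction $|\p^mu_k|\lesssim\ell^{1-|m|}$, and in particular $|\nabla u_k|\lesssim1$.
Hence $z=x_i-x_j$ satisfies $|X^kz|\lesssim|z|$. By the chain rule, $X^k\sigma(z)$ is a
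sum of terms $\sigma^{(n)}(z)[X^{k_1}z,\dots,X^{k_n}z]$, and these are bounded by
\eqref{eq:symbol}.

(ii) We have $[X,aD^m]=(Xa)D^m+a[X,D^m]$. The last commutator has order at most $|m|$,
and its coefficients are combinations of components of $(\ell^{|\mu|}\p^\mu v)(x_j)$,
which lie in $\CA$. Thus $[X,Q]$ is again an $\CA$-operator of order $n$, and
\eqref{eq:comm} follows by induction on $k$.
\end{proof}

\section{Regularity estimates for the Schr\"odinger equation}\label{sect:reg}

\subsection{The interior estimate}
We use elliptic regularity in the following standard form.

\begin{prop}\label{prop:ell}
Let $B'\Subset B$ be concentric balls in $\R^{3N}$, and let $S$ be a finite union of affine
subspaces of codimension $3$. Let $\ba,b$ be real with $|\ba|+|b|\le M$, and let
$g\in\SL^p(B)$, $2\le p<\infty$. If $u\in\SW^{1,2}(B)$ solves
$(-\Delta+\ba\cdot\nabla+b)u=g$ weakly in $B\setminus S$, then $u\in\SW^{2,p}(B')$ and
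\[
\|u\|_{\SW^{2,p}(B')}\le C\big(\|u\|_{\SL^2(B)}+\|g\|_{\SL^p(B)}\big),
\]
where $C$ depends only on $N$, $M$, $p$ and the radii.
\end{prop}

\begin{proof}
Multiply a test function by a cut-off that vanishes near $S$, equals $1$ at distance at
least $s$ from $S$, and has gradient $O(s^{-1})$. This gradient has $\SL^2(B)$-norm
$O(s^{1/2})$, so letting $s\to0$ shows that the equation holds in all of $B$. The rest is
the interior $\SL^p$-theory \cite[Theorems 8.8, 9.11 and Lemma 9.16]{GT2001}; the norm of
$u$ on the right is lowered from $\SL^p$ to $\SL^2$ by finitely many applications of the
Sobolev inequality.
\end{proof}

From now on $p=3N+1$, so that $\SW^{2,p}$ embeds in $\SC^1$ on balls.

\subsection{Removal of the Coulomb singularities}
Put $\tau(z)=|z|\chi(z)$ and
\[
F(\bx)=-\frac Z2\sum_{j=1}^N\tau(x_j)+\frac14\sum_{1\le i<j\le N}\tau(x_i-x_j).
\]
The function $F$ is bounded and Lipschitz, so $\phi=e^{-F}\psi\in\SW^{1,2}(\R^{3N})$.
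Outside $\Sigma$,
\begin{equation}\label{eq:phi}
(-\Delta+\ba\cdot\nabla+b)\phi=0,\qquad
\ba=-2\nabla F,\quad b=V-\Delta F-|\nabla F|^2-E.
\end{equation}
The function $\sigma(z)=2|z|^{-1}-\Delta\tau(z)$ vanishes near the origin, and
\[
V-\Delta F=-\frac Z2\sum_{j=1}^N\sigma(x_j)+\frac12\sum_{1\le i<j\le N}\sigma(x_i-x_j).
\]
Each of $\sigma$, $\nabla\tau$ and $e^{c\tau}$, $c\in\R$, satisfies \eqref{eq:symbol}.
By Lemma \ref{lem:alg}(i), therefore,
\begin{equation}\label{eq:coef}
\ba,\ b,\ e^F,\ \nabla e^F\in\CA
\end{equation}
componentwise. In particular $\ba$ and $b$ are bounded, and Proposition \ref{prop:ell}
gives $\phi\in\SC^1(\R^{3N})$ with
\begin{equation}\label{eq:lip}
|\phi|+|\nabla\phi|\lesssim\omega(\bz)\quad\text{in } B(\bz,R/2),\quad
\text{for every }\bz\in\R^{3N}.
\end{equation}
Hence $\psi$ is locally Lipschitz, as first shown by T.~Kato \cite{Kato1957}, and obeys the
same bound.

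\subsection{Derivatives of $\psi$ along a vector field}

\begin{thm}\label{thm:reg}
Let $v$ have scale $\ell$, and let $r\in\N_0^{3N}$, $|r|\le1$. Then for all $k\ge0$ and
$\bz\notin\Sigma$,
\[
|(L_v^k\p^r\psi)(\bz)|\lesssim\ell^{-k}\omega(\bz).
\]
\end{thm}

\begin{proof}
Put $w=\ell^{-1}(\phi-\phi(\bz))$. By \eqref{eq:phi} and \eqref{eq:coef},
\[
Pw=-\ell\phi(\bz)\,b,\qquad\text{where}\quad P=-D\cdot D+\ell\ba\cdot D+\ell^2b
\]
is an $\CA$-operator of order $2$. We take all norms in the variable $\by=(\bx-\bz)/\ell$,
on the balls $B_\nu=\{|\by|<\nu\}$. In this variable $D$ is the gradient, $X$ has smooth
coefficients with uniformly bounded derivatives, and $P$ is of the form required in
Proposition \ref{prop:ell}. By \eqref{eq:lip}, $|w|+|Dw|\lesssim\omega(\bz)$ in $B_{R/2}$.

We show by induction on $k$ that $X^kw\in\SW^{2,p}(B_\nu)$ for every $\nu<R/2$, with
\begin{equation}\label{eq:ind}
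\|X^kw\|_{\SW^{2,p}(B_\nu)}\lesssim\omega(\bz),
\end{equation}
the constant depending also on $\nu$. Suppose that this is known for all powers below $k$,
and let $\nu<\nu'<R/2$. Then $X^kw$ belongs to $\SW^{1,p}(B_{\nu'})$ with norm
$\lesssim\omega(\bz)$; for $k=0$ we have just seen this. By \eqref{eq:comm}, outside $\Sigma$
\[
PX^kw=-\ell\phi(\bz)\,X^kb-\sum_{j<k}P_{kj}X^jw.
\]
The $P_{kj}$ are second order operators with bounded coefficients, so the right-hand side
has $\SL^p(B_{\nu'})$-norm $\lesssim\omega(\bz)$. Proposition \ref{prop:ell} now gives
\eqref{eq:ind}.

By the Sobolev embedding, $|X^jw|+|DX^jw|\lesssim\omega(\bz)$ at the point $\bz$ for every $j$.
Finally,
\[
\p^r\psi=Qw+\phi(\bz)\,\p^re^F,\qquad\text{where}\quad Qw=\ell\,\p^r(e^Fw).
\]
By \eqref{eq:coef}, $Q$ is an $\CA$-operator of order $1$ and $\p^re^F\in\CA$. Applying $X^k$
and using \eqref{eq:comm}, we obtain $|(X^k\p^r\psi)(\bz)|\lesssim\omega(\bz)$, which is the
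assertion.
\end{proof}

\section{An auxiliary integral bound}\label{sect:aux}

The following is a version of the first lemma of \cite[Section 5]{HS2023}.

\begin{lem}\label{lem:int}
Let $c\ge0$ and $0\le W\in\SL^1(\R^3)$. Then for all $x,y\in\R^3$,
\[
\int\Big(c+\sum_{j=2}^NW(x_j)\Big)\omega(x,\hx)\,\omega(y,\hx)\,d\hx
\lesssim\big(c+\|W\|_{\SL^1}\big)A(x,y).
\]
\end{lem}

\begin{proof}
The Cauchy--Schwarz inequality reduces the claim to the case $x=y$. In that case, by Fubini's
theorem, the left-hand side is at most
\[
\int_{|z_1-x|<R}|\psi(\bz)|^2\int_{|\hx-\hat\bz|<R}\Big(c+\sum_{j=2}^NW(x_j)\Big)\,d\hx\,d\bz.
\]
The inner integral is $\lesssim c+\|W\|_{\SL^1}$, and what remains is $\|\rho\|_{\SL^1(B(x,R))}$.
\end{proof}

\section{Estimates for the density matrix: proof of Theorem \ref{thm:main}}\label{sect:proof}

Let $r,q\in\N_0^3$ with $|r|,|q|\le1$. Put $f=\p_{x_1}^r\psi$, $g=\p_{x_1}^q\psi$ and
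\[
G(x,y)=\int f(x,\hx)\overline{g(y,\hx)}\,d\hx.
\]
If $x,y\ne0$, then for almost every $\hx$ neither $(x,\hx)$ nor $(y,\hx)$ lies in $\Sigma$.
So \eqref{eq:lip}, Lemma \ref{lem:int} and dominated convergence show that, for $x,y\ne0$,
the function $G$ is continuous and equals $\p_x^r\p_y^q\g$. We write
\[
\delta=\min\{1,|x|,|y|\}.
\]

\begin{lem}\label{lem:G}
The function $G$ is smooth on $\CD$. For $(x,y)\in\CD$ and $\alpha,\beta\in\N_0^3$,
\begin{align}
|\p_x^\alpha\p_y^\beta G(x,y)|&\lesssim\big(\delta^{-k}+h_{k+2}(|x-y|)\big)A(x,y),
\quad k=|\alpha|+|\beta|,\label{eq:G1}\\
|(\p_x+\p_y)^\alpha G(x,y)|&\lesssim\delta^{-|\alpha|}A(x,y).\label{eq:G2}
\end{align}
\end{lem}

\begin{proof}
Fix $(x,y)\in\CD$ and $\xi,\eta\in\R^3$ with $|\xi|,|\eta|\le1$. We estimate
\[
G_k=\frac{d^k}{dt^k}G(x+t\xi,y+t\eta)\Big|_{t=0}.
\]

\textit{Step 1: the vector field.} For $0<\ell\le\delta$ define
\[
v_*(z)=\Big(1-\chi\Big(\frac z\delta\Big)\Big)\xi,\qquad
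v_\ell(z)=v_*(z)+\chi\Big(\frac{z-y}\ell\Big)(\eta-\xi).
\]
The field $v_*$ has scale $\delta$ and equals $\xi$ near $x$ and near $y$. The field $v_\ell$
has scale $\ell$, equals $\eta$ near $y$, and coincides with $v_*$ outside $B(y,\ell/2)$.
The constants $C_m$ depend only on $\chi$. We use
\[
v=v_\varepsilon,\qquad L=L_v,\qquad\text{where}\quad\varepsilon=\min\{\delta,|x-y|\}.
\]
Thus $v=\xi$ near $x$ and $v=\eta$ near $y$.

\textit{Step 2: differentiation.} Let $T_t$ be the flow of $v$, acting on each electron
separately. It consists of diffeomorphisms of $\R^3$ that fix the origin, so it preserves
the complement of $\Sigma$. For small $t$ we have $T_tx=x+t\xi$ and $T_ty=y+t\eta$.
The substitution $\hx\mapsto T_t\hx$, with Jacobian $J_t$, gives
\[
G(x+t\xi,y+t\eta)=\int(f\circ T_t)(x,\hx)\,\overline{(g\circ T_t)(y,\hx)}\,J_t(\hx)\,d\hx.
\]
Outside $\Sigma$ we have $\p_t^k(f\circ T_t)=(L^kf)\circ T_t$, and likewise for $g$.
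Liouville's formula gives
\[
\p_t^kJ_t=(a_k\circ T_t)J_t,\qquad
a_k=\Big(L+\sum_{j=2}^N(\operatorname{div}v)(x_j)\Big)^k1.
\]
Here $a_k(\hx)$ is a sum of products of $v$ and its derivatives at $x_2,\dots,x_N$, with $k$
derivatives in each product.

By Theorem \ref{thm:reg}, for small $t$ the $k$-th $t$-derivative of the integrand is
$\lesssim\varepsilon^{-k}\omega_{2R}(x,\hx)\,\omega_{2R}(y,\hx)$, which is integrable.
We may therefore differentiate under the integral sign any number of times, and
\begin{equation}\label{eq:leibniz}
|G_k|\lesssim\sum_{k_1+k_2+k_3=k}\int|(L^{k_1}f)(x,\hx)|\,|(L^{k_2}g)(y,\hx)|\,|a_{k_3}(\hx)|\,d\hx.
\end{equation}

\textit{Step 3: the scale for a given $\hx$.} Fix $\hx$ with $(x,\hx),(y,\hx)\notin\Sigma$,
and put
\[
\ell=\ell(\hx)=\max\big\{\varepsilon,\ \min\{\delta,|x_2-y|,\dots,|x_N-y|\}\big\}.
\]
We claim that
\begin{equation}\label{eq:point}
|(L^kf)(x,\hx)|\lesssim\ell^{-k}\omega(x,\hx),\quad
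|(L^kg)(y,\hx)|\lesssim\ell^{-k}\omega(y,\hx),\quad
|a_k(\hx)|\lesssim\ell^{-k}.
\end{equation}
If $\ell=\varepsilon$, then $v$ has scale $\ell$, so this follows from Theorem \ref{thm:reg}
and the form of $a_k$. If $\ell>\varepsilon$, then $|x_j-y|\ge\ell$ for all $j\ge2$. Hence
$v=v_*=v_\ell$ near each of $x_2,\dots,x_N$. Also $v=v_*$ near $x$ and $v=v_\ell$ near $y$.
Consequently
\[
L=L_{v_*}\ \text{ near }(x,\hx),\qquad L=L_{v_\ell}\ \text{ near }(y,\hx).
\]
Both $v_*$ and $v_\ell$ have scale $\ell$, and \eqref{eq:point} follows in the same way.

\textit{Step 4: integration.} Either $\ell(\hx)=\delta$, or
$\ell(\hx)=\max\{|x-y|,|x_j-y|\}<1$ for some $j\ge2$. Therefore
\[
\ell(\hx)^{-k}\lesssim\delta^{-k}+\sum_{j=2}^NW(x_j),
\]
where $W(z)=(|x-y|+|z-y|)^{-k}$ on $B(y,1)$ and $W=0$ elsewhere. Since
\[
\|W\|_{\SL^1}=4\pi\int_0^1\frac{s^2\,ds}{(|x-y|+s)^k}\lesssim h_{k+2}(|x-y|),
\]
it follows from \eqref{eq:leibniz}, \eqref{eq:point} and Lemma \ref{lem:int} that
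\begin{equation}\label{eq:dir1}
|G_k|\lesssim\big(\delta^{-k}+h_{k+2}(|x-y|)\big)A(x,y).
\end{equation}
If $\xi=\eta$, then $v=v_*$, so \eqref{eq:point} holds with $\ell=\delta$ for almost every
$\hx$, and
\begin{equation}\label{eq:dir2}
|G_k|\lesssim\delta^{-k}A(x,y).
\end{equation}

By polarization, every partial derivative of order $k$ is a fixed finite linear combination
of the operators $(\xi\cdot\nabla_x+\eta\cdot\nabla_y)^k$. The bound \eqref{eq:dir1} is
locally uniform on $\CD$, so all distributional derivatives of the continuous function $G$
are locally bounded there. Thus $G$ is smooth, and \eqref{eq:dir1} gives \eqref{eq:G1}.
To polarize $(\p_x+\p_y)^\alpha$ one needs only directions with $\xi=\eta$, so
\eqref{eq:dir2} gives \eqref{eq:G2}.
\end{proof}

\begin{proof}[Proof of the bound \eqref{eq:mixed}]
Write $l=\alpha+r$ and $m=\beta+q$ with $|r|=|q|=1$. Then
$\p_x^l\p_y^m\g=\p_x^\alpha\p_y^\beta G$, and \eqref{eq:G1} with $k=n-2$ gives
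\begin{equation}\label{eq:mixed2}
|\p_x^l\p_y^m\g(x,y)|\lesssim\big(\delta^{2-n}+h_n(|x-y|)\big)A(x,y).
\end{equation}
This implies \eqref{eq:mixed}, because $\delta^{-k}\le1+|x|^{-k}+|y|^{-k}$ for $k\ge0$.
\end{proof}

\begin{proof}[Proof of the bound \eqref{eq:pure}]
Write $l=\alpha+r$ with $|r|=1$. By the binomial formula,
\[
\p_x^l\g=(\p_x+\p_y)^\alpha\p_x^r\g
-\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\p_x^{l-\beta}\p_y^\beta\g.
\]
The first term is $\lesssim\delta^{1-n}A(x,y)$ by \eqref{eq:G2} with $q=0$. Every term of the
sum is a derivative of order $n$ that involves both $x$ and $y$, so it satisfies
\eqref{eq:mixed2}. As $\delta^{2-n}\le\delta^{1-n}$, we obtain \eqref{eq:pure} for $\p_x^l\g$.
The bound for $\p_y^l\g$ follows from $\g(x,y)=\overline{\g(y,x)}$.
\end{proof}

Theorem \ref{thm:main} is proved.

\begin{rem}\label{rem:rho}
The proof of \eqref{eq:dir2} uses only the field $v_*$, so it is valid for $x=y\ne0$ too.
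For $|r|=1$ and $q=0$ we have $\p^r\rho(x)=2\operatorname{Re}G(x,x)$. Hence
\[
|\p^l\rho(x)|\lesssim\big(1+|x|^{1-|l|}\big)\|\rho\|_{\SL^1(B(x,R))},\qquad x\ne0,\quad|l|\ge1,
\]
which is the estimate for the density obtained in \cite{FS2021}.
\end{rem}

\end{document}
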